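\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cG}{\widetilde{\mathcal G}}
\newcommand{\Co}{{\rm Co}}
\newcommand{\supp}{{\rm supp}}

\begin{document}

\title[Collapsing topological posets]
{Collapsing Topological Posets:\\
An elementary proof of the complementation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of \v Zivaljevi\'c's extension of
the Bj\"orner--Walker complementation theorem to compact topological
posets. Once the complements of an element are removed, the order
complex is built from a point by adding finitely many half-open
cylinders, each given by an explicit formula. The proof uses no
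homotopy colimits and no Vietoris--Begle theorem. It dispenses with
the cofibration hypothesis, and it gives contractibility whenever the
order complex has the homotopy type of a CW complex. A supplementary
clause of the original theorem, about posets which are not lattices,
is shown to be false and is replaced by a correct one.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

The aim of this paper is to show that the complementation theorem
for topological posets needs very little topology beyond compactness.

In the finite case the theorem is due to Bj\"orner and Walker,
\cite{BW}. If the complements of an element $z$ are deleted from the
proper part of a lattice, then what remains has a contractible order
complex. Kozlov, \cite{Koz}, showed that this complex is nonevasive,
hence collapsible, and Farley, \cite{Far}, extended this to a wider
class of posets. Arone and Brantner, \cite{AB}, obtained an
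equivariant collapse from a Morse matching on chains.

Order complexes of posets which carry a topology, such as the poset
of subspaces of $\mathbb R^n$, appear in the work of Vassiliev,
\cite{Vas}. Their general study was begun by \v Zivaljevi\'c,
\cite{Z98}; see \cite{Z16, AG} for later developments. The general
complementation theorem of that paper, \cite[Theorem~4.6]{Z98}, says
that in the compact setting the corresponding order complex has the
cohomology of a point. (Statements are quoted from the arXiv version.)
The difficulty is that joins and meets are discontinuous even in the
simplest examples.

The only proof known to us is the original one. It applies the
Vietoris--Begle theorem to an auxiliary poset of pairs. To control
the fibers it converts posets into diagrams of spaces, compares a
Grothendieck construction with a homotopy colimit, and uses the
homotopy pushdown theorem to commute homotopy colimits with iterated
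suspensions.

Our proof assigns to each chain one element, its {\em pivot}, and
moves every point of the order complex along a straight line towards
the pivot of its support. The combinatorial half of this idea is not
new. The pivot has the form $y\vee(x\wedge z)$, an expression which
goes back to \cite[Theorem~3.2]{BW}, and lemma~\ref{toggle} should be
regarded as a version of the matching behind the complementary
collapse of \cite{AB}. Linear homotopies towards $y\vee z$ are used,
for minimal $z$, in \cite[Propositions~4.4 and 4.5]{Z98}. Our
contribution is lemma~\ref{limit}: the pivot is continuous on each
level set of a single semicontinuous, integer valued function. This
is enough to make the finite collapse work for compact posets.

Section~\ref{main} states the results and section~\ref{topposet}
contains the definitions. The proofs are in section~\ref{Homo}, and
section~\ref{Appl} returns to the two standard families of examples.

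\section{Main results}
\label{main}

For a poset $\cP$ let $\hat\cP=\cP\cup\{\hat0,\hat1\}$ be obtained by
adding a new minimum and a new maximum. For $z\in\cP$ put
$$
\Co(z)=\{p\in\cP\mid p\wedge z=\hat0,\ p\vee z=\hat1\},
\qquad \cR=\cP\setminus\Co(z).
$$
Theorem~4.6 of \cite{Z98} states that $\Delta(\cR)$ has the Alexander
cohomology of a point if $\cP$ is a compact $M$-poset
(definition~\ref{Mposet}), $\hat\cP$ is a lattice, and $\cP$ is a
$B$-poset. The last condition asks that inclusions between order
complexes of closed intervals be cofibrations. We do not need it,
and of the lattice property we use only the following part:
\begin{equation}
\tag{L}
\mbox{$p\wedge z$ and $p\vee a$ exist in $\hat\cP$ for all
$p,a\in\cP$ with $a\leq z$.}
\end{equation}

\begin{theo}
\label{Main}
Let $\cP$ be a compact $M$-poset and $z\in\cP$. Suppose that
$\hat\cP$ is a lattice or, more generally, that {\rm (L)} holds. Then
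$X=\Delta(\cP\setminus\Co(z))$ has a finite filtration by compact
subspaces
$$
\{z\}=X_0\subset X_1\subset\ldots\subset X_m=X,
\qquad X_k\setminus X_{k-1}\cong Y_k\times[0,1),
$$
with locally compact, possibly empty, spaces $Y_k$. Consequently:
\begin{enumerate}
\item $X$ has the Alexander cohomology of a point, with any
coefficients;
\item every map from $X$ to a CW complex is null-homotopic, so $X$ is
contractible if it has the homotopy type of a CW complex.
\end{enumerate}
\end{theo}

The complementation formula itself follows at once, see
corollary~\ref{formula}.

The statement in \cite{Z98} ends with the assertion that, instead of
the lattice property, it is enough to assume that $p\wedge z$ and
$p\vee z$ exist for all $p$. This assertion is false, already for a
poset with five elements (example~\ref{counter}). Condition (L)
repairs it, and coincides with it when $z$ is minimal. Everything
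else in \cite[Theorem~4.6]{Z98} is contained in theorem~\ref{Main}.

\section{Topological posets}
\label{topposet}

\subsection{Definition and examples}

\begin{defin}
\label{Mposet}
A {\em topological poset} is a Hausdorff space $\cP$ with a partial
order which is closed in $\cP\times\cP$. It is an {\em $M$-poset} if
for some $n$ there is a continuous map
$\rho:\cP\rightarrow\{1,\ldots,n\}$ such that $p<q$ implies
$\rho(p)<\rho(q)$.
\end{defin}

In \cite{Z98} one asks for a strictly monotone map with closed fibers
onto some finite poset. Passing to a linear extension shows that this
is the same notion. We regard $\hat0$ and $\hat1$ as isolated points
of $\hat\cP$.

\begin{exam}
Let $K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$. The proper nonzero
subspaces of $K^n$ form a compact $M$-poset $\cG_n(K)$, with
$\rho=\dim$. If $n\geq3$ and a line $p$ tends to a line $z$, then the
plane $p\vee z$ need not converge at all.
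\end{exam}

\begin{exam}
\label{counter}
Let $\cP=\{a,b,z,x,w\}$ be the discrete poset with cover relations
$$
a<z<w,\qquad a<x,\qquad b<x,\qquad b<w.
$$
Being finite, it is a compact $M$-poset and a $B$-poset. The elements
$a$ and $w$ are comparable with $z$, while
$$
x\wedge z=a,\quad x\vee z=\hat1,\qquad
b\wedge z=\hat0,\quad b\vee z=w.
$$
So all meets and joins with $z$ exist, and $\Co(z)=\emptyset$. But
$\Delta(\cP)$ is the triangle $azw$ together with the path $a,x,b,w$,
hence $\Delta(\cP\setminus\Co(z))\simeq S^1$. Condition (L) fails
because $b\vee a$ does not exist.
\end{exam}

\subsection{The order complex}
\label{Order}

Let $\cP$ be a compact $M$-poset. The join
$\rho^{-1}(1)\ast\ldots\ast\rho^{-1}(n)$ is a compact Hausdorff space.
Its points are the formal convex combinations
$u=\sum_i\lambda_i(u)\,p_i(u)$ with $\rho(p_i(u))=i$, and a net
$u_\alpha$ converges to $u$ if and only if
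\begin{equation}
\label{conv}
\lambda_i(u_\alpha)\rightarrow\lambda_i(u)\ \mbox{ for all } i,
\qquad
p_i(u_\alpha)\rightarrow p_i(u)\ \mbox{ whenever }\lambda_i(u)>0.
\end{equation}
Let $\supp(u)=\{p_i(u)\mid\lambda_i(u)>0\}$. In particular,
\begin{equation}
\label{supp}
\begin{array}{c}
\mbox{if $u_\alpha\rightarrow u$, then each element of $\supp(u)$}\\
\mbox{is a limit of elements of $\supp(u_\alpha)$.}
\end{array}
\end{equation}
For a closed subset $\mathcal S\subset\cP$, the {\em order complex}
$\Delta(\mathcal S)$ consists of all $u$ whose support is a chain in
$\mathcal S$. By (\ref{supp}) it is closed in the join, hence compact.

This agrees with the definition by the geometric realization of the
topological nerve, \cite{Seg, Z98}. Indeed,
$(q_0\leq\ldots\leq q_r;\,s_0,\ldots,s_r)\mapsto\sum s_iq_i$ induces a
bijection from the realization to $\Delta(\mathcal S)$, which is
continuous because $\rho$ is locally constant. The realization is
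compact, since chains have at most $n$ elements, so this bijection is
a homeomorphism.

Assume (L). The set of $p\in\hat\cP$ with $p\vee z\neq\hat1$ is a
projection of the compact set
$\{(p,w)\in\hat\cP\times\cP\mid p\leq w,\ z\leq w\}$. Therefore
\begin{equation}
\label{open}
\{p\in\hat\cP\mid p\vee z=\hat1\}\ \mbox{ is open.}
\end{equation}
Dually, the condition $p\wedge z=\hat0$ is open. So $\Co(z)$ is open
and $\Delta(\cR)$ is compact.

\section{Homotopy complementation formulas}
\label{Homo}

As in \cite{Z98}, there are three questions to answer: whether
$\Delta(\cR)$ is trivial, whether it may be collapsed to a point
inside $\Delta(\cP)$, and what the quotient is. Throughout this
section $\cP$ and $z$ are as in theorem~\ref{Main}, and
$X=\Delta(\cR)$.

\subsection{The first question}

For a chain $\sigma\subset\cR$, possibly empty, let
$\hat\sigma=\sigma\cup\{\hat0,\hat1\}$ and define in turn
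$$
\begin{array}{ll}
x=\min\{p\in\hat\sigma\mid p\vee z=\hat1\}, \qquad & a=x\wedge z,\\[4pt]
y=\max\{p\in\hat\sigma\mid a\not\leq p\}, & t=y\vee a.
\end{array}
$$
Here $a\neq\hat0$, because $x$ is not a complement of $z$. Hence
$a\in\cP$ and $y$ exists. We call $t=t(\sigma)$ the {\em pivot} of
$\sigma$. Note that $t(\emptyset)=t(\{z\})=z$.

\begin{lema}
\label{toggle}
The set $\sigma\cup\{t\}$ is a chain in $\cR$. The chains
$\sigma\cup\{t\}$ and $\sigma\setminus\{t\}$ have the same $x,a,y,t$
as $\sigma$.
\end{lema}

\noindent
{\bf Proof}: Since $a\leq x$ and $a\not\leq y$, we have $y<x$. By the
choice of $x$,
$$
t\vee z=y\vee z\neq\hat1.
$$
Together with $t\geq a\neq\hat0$ this gives $t\in\cR$. An element of
$\sigma$ either is $\leq y$, hence $\leq t$, or is $>y$, hence
$\geq a$ and so $\geq t$. Thus $\sigma\cup\{t\}$ is a chain. Finally,
$t\vee z\neq\hat1$ and $a\leq t$, so inserting or deleting $t$ changes
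neither the set which defines $x$ nor the set which defines $y$.
\hfill$\square$

\medskip
For $u\in X$ let $a(u)$ and $t(u)$ be the elements associated with the
chain $\supp(u)$, and put
$$
\kappa(u)=n\bigl(n-\rho(a(u))\bigr)+\rho(t(u))\in\{1,\ldots,n^2\}.
$$
This just lists the pairs $(-\rho(a),\rho(t))$ in lexicographic order.

\begin{lema}
\label{limit}
Let $u_\alpha\rightarrow u$ in $X$, with $\kappa(u_\alpha)=k$ for all
$\alpha$. Then $\kappa(u)\leq k$, and if $\kappa(u)=k$ then
$t(u_\alpha)\rightarrow t(u)$.
\end{lema}

\noindent
{\bf Proof}: Let $x,a,y,t$ be associated with $\supp(u)$, and
$x_\alpha,a_\alpha,y_\alpha,t_\alpha$ with
$\sigma_\alpha=\supp(u_\alpha)$. By compactness it suffices to
consider a subnet along which $a_\alpha\rightarrow a'$ and
$t_\alpha\rightarrow t'$ in $\cP$, and to show that $\kappa(u)\leq k$,
with equality only if $t'=t$. By continuity of $\rho$ we have
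$k=n(n-\rho(a'))+\rho(t')$. By (\ref{supp}) there are
$p_\alpha,q_\alpha\in\hat\sigma_\alpha$ with $p_\alpha\rightarrow x$
and $q_\alpha\rightarrow y$.

By (\ref{open}), eventually $p_\alpha\vee z=\hat1$, and then
$a_\alpha\leq x_\alpha\leq p_\alpha$. Also $a_\alpha\leq z$. In the
limit we get $a'\leq x\wedge z=a$. If $a'<a$, then $\kappa(u)<k$.

Suppose that $a'=a$. Since $a\not\leq y$ and the order is closed,
eventually $a_\alpha\not\leq q_\alpha$, and then
$q_\alpha\leq y_\alpha\leq t_\alpha$. Also $a_\alpha\leq t_\alpha$. In
the limit we get $t=y\vee a\leq t'$. So $\kappa(u)\leq k$, with
equality only if $t=t'$.
\hfill$\square$

\medskip
\noindent
{\bf Proof of theorem~\ref{Main}}: For $0\leq k\leq n^2$ let
$$
X_k=\{z\}\cup\{u\in X\mid\kappa(u)\leq k\}.
$$
These sets are closed by lemma~\ref{limit}. Fix $k\geq1$ and let
$Z=X_k\setminus X_{k-1}$. By the same lemma, $t$ is continuous on $Z$.
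The number $j=\rho(t(u))$ is the same for all $u\in Z$. Since
$\supp(u)\cup\{t(u)\}$ is a chain, $\lambda_j(u)$ is the coefficient
of $t(u)$ in $u$. Put $Y_k=\{u\in Z\mid\lambda_j(u)=0\}$ and define
$$
h:Y_k\times[0,1)\longrightarrow Z,\qquad h(u,s)=(1-s)\,u+s\,t(u).
$$
By lemma~\ref{toggle}, $h(u,s)$ lies in $X$ and has the same $\kappa$
and $t$ as $u$. It differs from $z$ because $u$ does. So it lies in
$Z$.

To invert $h$, take $v\in Z$ and let $s=\lambda_j(v)$. If $s=1$, then
$v=t(v)$, and lemma~\ref{toggle} gives $t(v)=t(\emptyset)=z$, contrary
to $v\neq z$. So $s<1$, and we can form
$$
u=\frac{v-s\,t(v)}{1-s}\in X.
$$
By lemma~\ref{toggle}, $\kappa(u)=k$ and $t(u)=t(v)\notin\supp(u)$. In
particular $u\neq z$, so $u\in Y_k$. The map $v\mapsto(u,s)$ is inverse
to $h$, and both maps are continuous by (\ref{conv}). This gives the
required filtration.

The quotient $X_k/X_{k-1}$ is therefore the one-point compactification
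of $Y_k\times[0,1)$. This is the reduced cone on $Y_k\cup\{\infty\}$,
so it is contractible. Both consequences now follow by induction on
$k$.

(1) For a compact Hausdorff pair $(A,B)$ with $B\neq\emptyset$,
Alexander cohomology satisfies $H^*(A,B)\cong\widetilde H^*(A/B)$,
\cite[Theorem~6.6.5]{Spa}. Hence $H^*(X_k,X_{k-1})=0$ for all $k$, and
$H^*(X)\cong H^*(\{z\})$.

(2) A map $f$ from $X$ to a CW complex takes values in a finite
subcomplex. This subcomplex is a Euclidean neighborhood retract,
\cite[Proposition~A.1 and Corollary~A.10]{Hat}. By Borsuk's homotopy
extension theorem, every compact Hausdorff pair has the homotopy
extension property for maps into such a space. So if $f|X_{k-1}$ is
null-homotopic in that subcomplex, then $f|X_k$ is homotopic there to
a map which is constant on $X_{k-1}$. This map factors through the
contractible space $X_k/X_{k-1}$.
\hfill$\square$

\subsection{The second and the third question}

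Suppose that $\Co(z)$ is an antichain, and let
$$
E=\{(c,u)\in\Co(z)\times\Delta(\cP)\mid c\in\supp(u)\}.
$$
The fiber of $E$ over $c$ is the open cone on
$\Delta(\cP_{<c})\ast\Delta(\cP_{>c})$. The one-point compactification
${\rm Thom}(E)=E\cup\{\infty\}$ is the Thom space of
\cite[Definition~4.7]{Z98}.

\begin{cor}
\label{formula}
Under the hypotheses of theorem~\ref{Main}, the quotient map
$\Delta(\cP)\rightarrow\Delta(\cP)/\Delta(\cR)$ induces an isomorphism
in Alexander cohomology. It is a homotopy equivalence if $\Delta(\cR)$
has the homotopy type of a CW complex and its inclusion in
$\Delta(\cP)$ is a cofibration. If $\Co(z)$ is an antichain, then
$$
\Delta(\cP)/\Delta(\cR)\cong{\rm Thom}(E).
$$
\end{cor}

\noindent
{\bf Proof}: The first statement follows from theorem~\ref{Main}(1)
and the exact sequence of the pair. The second follows from
theorem~\ref{Main}(2), since collapsing a contractible subspace whose
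inclusion is a cofibration is a homotopy equivalence,
\cite[Proposition~0.17]{Hat}.

The last statement is a case of \cite[Proposition~4.8]{Z98}, and here
is the argument. A chain meets an antichain at most once, so the
projection $E\rightarrow\Delta(\cP)\setminus\Delta(\cR)$ is a
continuous bijection. Its inverse is continuous by (\ref{supp}),
because $\Co(z)$ is open. Now pass to one-point compactifications.
\hfill$\square$

\medskip
For finite $\cP$ we recover the formula of \cite{BW},
$$
\Delta(\cP)\simeq\bigvee_{c\in\Co(z)}
\Sigma\bigl(\Delta(\cP_{<c})\ast\Delta(\cP_{>c})\bigr).
$$
The conditions for a homotopy equivalence also hold whenever
$\cP\subset\mathbb R^N$ and its order relation are semialgebraic. In
that case $u\mapsto(\lambda_i(u),\lambda_i(u)p_i(u))_{i=1}^n$
identifies $(\Delta(\cP),\Delta(\cR))$ with a pair of compact
semialgebraic sets, and every such pair can be triangulated,
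\cite{Hir}.

\section{Applications}
\label{Appl}

The two formulas below are known, \cite{Vas, Z98}. We include them to
show that the principal examples of \cite{Z98} need no further
machinery.

\subsection{Grassmannian posets}

The poset $\cG_n(K)$, $n\geq2$, is semialgebraic. Let $z$ be a line,
$H$ a complementary hyperplane, and $d=\dim_{\mathbb R}K$. The
complements of $z$ are the graphs of the linear maps $H\rightarrow z$.
They form an antichain homeomorphic to $\mathbb R^{d(n-1)}$. Projecting
each graph onto $H$ identifies $E$ with the product of
$\mathbb R^{d(n-1)}$ and the open cone on $\Delta(\cG_{n-1}(K))$. By
corollary~\ref{formula},
$$
\Delta(\cG_n(K))\simeq S^{d(n-1)}\wedge\Sigma\Delta(\cG_{n-1}(K)).
$$
Starting from $\Delta(\cG_1(K))=\emptyset=S^{-1}$, we obtain the
homotopy type found by Vassiliev,
$\Delta(\cG_n(K))\simeq S^{d\binom n2+n-2}$.

\subsection{Configuration posets}

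Let $\cP={\rm exp}_n(T)$ be the poset of nonempty subsets with at most
$n$ points of a compact Hausdorff space $T$, with the Vietoris
topology, and let $z=\{x_0\}$. In general $\cP$ is not an $M$-poset,
so it lies outside both theorem~\ref{Main} and
\cite[Theorem~4.6]{Z98}, and $\Delta(\cP)$ means the realization of
its nerve. Here the difficulty of discontinuous joins is absent. The
map $A\mapsto A\cup\{x_0\}$ is continuous on $\cR$, and comparable
continuous monotone maps induce homotopic maps of realizations,
\cite[Proposition~2.1]{Seg}. So, as in \cite{Z98}, the relations
$A\subset A\cup\{x_0\}\supset\{x_0\}$ contract $\Delta(\cR)$.

View the simplex $\Delta^{n-1}$ as the order complex of the nonempty
subsets $I\subset\{1,\ldots,n\}$. The rule
$((x_1,\ldots,x_n),I)\mapsto\{x_i\mid i\in I\}$ induces a map
$T^n\times\Delta^{n-1}\rightarrow\Delta(\cP)$. This is a quotient map,
because in each degree of the nerves it is a continuous surjection of
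compact Hausdorff spaces. The preimage of
$\Delta(\cP)\setminus\Delta(\cR)$ is $F\times{\rm int}\,\Delta^{n-1}$,
where $F$ is the space of $n$-tuples of distinct points of
$T\setminus\{x_0\}$. On this set the fibers are the $S_n$-orbits.
Hence, if $\Delta(\cR)\hookrightarrow\Delta(\cP)$ is a cofibration,
$$
\Delta({\rm exp}_n(T))\simeq\Delta(\cP)/\Delta(\cR)\cong
\bigl(F\times_{S_n}{\rm int}\,\Delta^{n-1}\bigr)\cup\{\infty\},
$$
which is the Thom space formula of \cite[Theorem~5.8]{Z98}.

\begin{thebibliography}{99}

\bibitem{AG}
U.~Alvarez and R.~Geoghegan,
{\em The Up topology for mirrored topological posets},
arXiv:2009.05156.

\bibitem{AB}
G.Z.~Arone and D.L.B.~Brantner,
{\em The action of Young subgroups on the partition complex},
Publ. Math. IH\'ES {\bf 133} (2021), 47--156.

\bibitem{BW}
A.~Bj\"orner and J.W.~Walker,
{\em A homotopy complementation formula for partially ordered sets},
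European J. Combin. {\bf 4} (1983), 11--19.

\bibitem{Far}
J.D.~Farley,
{\em A conjecture of Kozlov from the 1998 Proceedings of the American
Mathematical Society: non-evasive order complexes and generalizations
of non-complemented lattices},
arXiv:2201.01491.

\bibitem{Hat}
A.~Hatcher,
{\em Algebraic Topology},
Cambridge University Press, 2002.

\bibitem{Hir}
H.~Hironaka,
{\em Triangulations of algebraic sets},
Proc. Sympos. Pure Math. {\bf 29} (1975), 165--185.

\bibitem{Koz}
D.N.~Kozlov,
{\em Order complexes of noncomplemented lattices are nonevasive},
Proc. Amer. Math. Soc. {\bf 126} (1998), 3461--3465.

\bibitem{Seg}
G.~Segal,
{\em Classifying spaces and spectral sequences},
Publ. Math. IH\'ES {\bf 34} (1968), 105--112.

\bibitem{Spa}
E.H.~Spanier,
{\em Algebraic Topology},
McGraw-Hill, 1966.

\bibitem{Vas}
V.A.~Vassiliev,
{\em Geometric realization of the homology of classical Lie groups,
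and complexes $S$-dual to flag manifolds},
St. Petersburg Math. J. {\bf 3} (1992), no.~4.

\bibitem{Z98}
R.T.~\v Zivaljevi\'c,
{\em Combinatorics of topological posets: homotopy complementation
formulas},
Adv. in Appl. Math. {\bf 21} (1998), 547--574; arXiv:math/9801147.

\bibitem{Z16}
R.T.~\v Zivaljevi\'c,
{\em A glimpse into continuous combinatorics of posets, polytopes,
and matroids},
arXiv:1603.08175.

\end{thebibliography}

\end{document}
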